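\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\N{\mathbb N}
\newcommand\rng{\operatorname{rng}}
\newcommand\tr{\operatorname{tr}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of Moln\'ar's theorem on transformations preserving
principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Wigner's theorem, an angle preserving transformation of the lines of a
Hilbert space comes from a linear or conjugate-linear isometry. Moln\'ar
extended this to subspaces of a fixed finite dimension, and to infinite
dimensional subspaces, with principal angles in place of the angle. We give a
short, self-contained proof of his entire theorem. The finite rank part rests
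on the observation that the linear extension of the transformation is
positive. The infinite rank part is read off from a single eigenvalue.
\end{abstract}

\section{Introduction and statement of the main result}

Throughout, $H$ is a real or complex Hilbert space, not necessarily separable,
and projections are self-adjoint. We write $P_n(H)$ for the set of projections
of rank $n\in\N$ and $P_\infty(H)$ for the set of those of infinite rank. For
$P,Q\in P_n(H)$, the eigenvalues of $QPQ$ on the range of $Q$ are the squared
cosines of the principal angles between $P$ and $Q$. As in \cite{Mol}, for
projections of arbitrary rank the equality $\angle(P,Q)=\angle(P',Q')$ means
that $QPQ$ is unitarily equivalent to $Q'P'Q'$. A transformation $\phi$
\emph{preserves principal angles} if
$\angle(\phi(P),\phi(Q))=\angle(P,Q)$ for all $P,Q$ in its domain. Our subject
is the following extension of Wigner's theorem.

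\begin{main}[Moln\'ar \cite{Mol}]\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $n\in\N$ and $\dim H\geq n$, and assume that $n=1$ or
$\dim H\neq 2n$. Every transformation $\phi:P_n(H)\to P_n(H)$ preserving
principal angles has the form $\phi(P)=VPV^*$ with a linear or
conjugate-linear isometry $V$ on $H$.
\item[\rm(ii)] Let $H$ be infinite dimensional. Every surjective
transformation $\phi:P_\infty(H)\to P_\infty(H)$ preserving principal angles
has the form $\phi(P)=UPU^*$ with a unitary or antiunitary operator $U$ on
$H$.
\end{enumerate}
\end{main}

The original proof of (i) extends $\phi$ to a linear map and shows, by
simultaneous diagonalization and a case analysis on the dimension, that this
map preserves rank-one projections. It then invokes theorems of Martindale,
Jacobson--Rickart and Hou on Jordan homomorphisms and rank preservers. The
excluded dimension $2n$ was settled in \cite{Mol2}. Geh\'er \cite{Geh} proved
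that for finite rank it is enough to assume
\begin{equation}\label{E:tr}
\tr\phi(P)\phi(Q)=\tr PQ\qquad(P,Q\in P_n(H)),
\end{equation}
which follows from the preservation of angles because $\tr QPQ=\tr PQ$. His is
the shortest earlier proof of (i) that we know. It uses the two projections
theorem, invariance of domain, Chow's theorem on adjacency preservers, and
Wigner's theorem. Pankov's approach \cite{Pan,Pan2} goes through Grassmann
graphs and the fundamental theorem of projective geometry, and that of Qian,
Wang, Wu and Yuan \cite{QWWY} is set in semifinite factors. For further
generalizations see \cite{Sem,Ple,PR}. For (ii) we know only the original
proof, which establishes injectivity, treats finite corank, and reaches
infinite corank through commutativity and approximation by nets.

The proof below needs none of these structure theorems, not even Wigner's,
which is proved on the way. It uses the spectral theorem for matrices and the
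compactness of $P_n(H)$ in finite dimensions, and it yields (i) under the
weaker assumption \eqref{E:tr}. The theorems are known; our contribution is
the positivity argument of Lemma~\ref{L:pos} and the direct proof of (ii).

We borrow the following ideas. Lemma~\ref{L:ext}, the plan of reducing to rank
one, and the passage to complements in (ii) come from \cite{Mol}.
Lemma~\ref{L:wig} is Wigner's theorem in linear form, and its proof starts from
the classical normalization of phases used by Bargmann \cite{Bar}; see
\cite{Geh1} for another elementary proof. The extremal property of eigenvalue
sums in Lemma~\ref{L:pos} is due to Fan \cite{Fan}. It is a standard tool for
higher numerical ranges, whose linear preservers \cite{PW,LPS} are closely
related to the finite dimensional case of our problem. Automatic surjectivity
by compactness is also noted in \cite{PR}. Preservers of rank-$n$ projections
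that are assumed to be positive were studied by St{\o}rmer \cite{Sto}.

\section{Proof}

Here is the idea. The linear extension of $\phi$ sends a rank-one projection
to an operator $A$ with $\tr A=\tr A^2=1$. Such an operator is a rank-one
projection as soon as it is positive, and positivity can be checked directly.

Let $F_s(H)$ be the real space of self-adjoint finite rank operators, with the
inner product $\tr AB$ and the associated norm $\|\cdot\|_2$. The letters
$p,q$ always denote rank-one projections. We put $(x\ot y)z=\la z,y\ra x$ and
$[x]=x\ot x$. Thus $\tr[x][y]=|\la x,y\ra|^2$, and $[x]$ determines $x$ up to
a scalar of modulus one. Part (i) is trivial if $\dim H=n$, so we assume
$\dim H>n$.

\begin{lemma}\label{L:ext}
A transformation $\phi:P_n(H)\to P_n(H)$ satisfying \eqref{E:tr} extends to a
real-linear map $\Phi:F_s(H)\to F_s(H)$ which preserves the inner product and
the trace.
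\end{lemma}

\begin{proof}
If $p_0,\dots,p_n$ are pairwise orthogonal and $E$ is their sum, then
\[
p_0=\frac1n\sum_{k=0}^n(E-p_k)-(E-p_0).
\]
Hence $P_n(H)$ spans $F_s(H)$. For real $t_i$ and $P_i\in P_n(H)$, condition
\eqref{E:tr} gives $\|\sum t_i\phi(P_i)\|_2=\|\sum t_iP_i\|_2$. So
$\sum t_iP_i\mapsto\sum t_i\phi(P_i)$ is a well-defined linear isometry. Both
sums have trace $n\sum t_i$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{L:pos}
If $\dim H\neq 2n$, then the map $\Phi$ of Lemma~\ref{L:ext} sends $P_1(H)$
into itself.
\end{lemma}

\begin{proof}
Let $A=\Phi(p)$, so that $\tr A=\tr A^2=1$. It suffices to prove $A\geq0$.
Indeed, the eigenvalues $\lambda_i$ of $A$ then lie in $[0,1]$ and satisfy
$\sum\lambda_i(1-\lambda_i)=0$, so $A$ is a projection of trace one.

Suppose first that $H$ is infinite dimensional. Choose pairwise orthogonal
projections $R_1,R_2,\dots$ of rank $n-1$, all orthogonal to $p$. Then
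\[
\Big\|\frac1m\sum_{k=1}^m\phi(p+R_k)-A\Big\|_2
=\Big\|\frac1m\sum_{k=1}^mR_k\Big\|_2=\sqrt{\frac{n-1}{m}}\longrightarrow0 .
\]
Thus $A$ is a limit of positive operators.

Now let $d=\dim H$ be finite. Being an isometry of the compact metric space
$P_n(H)$ into itself, $\phi$ is onto. (The iterates of any $Q$ have a
convergent subsequence, so $\|Q-\phi^{j-i}(Q)\|_2=\|\phi^i(Q)-\phi^j(Q)\|_2$
is arbitrarily small for suitable $i<j$; and the range of $\phi$ is closed.)
As $\tr A\phi(P)=\tr pP$, it follows that
\begin{equation}\label{E:minmax}
\min_{Q\in P_n(H)}\tr AQ=0,\qquad\max_{Q\in P_n(H)}\tr AQ=1.
\end{equation}
Let $\lambda_1\leq\dots\leq\lambda_d$ be the eigenvalues of $A$. In an
orthonormal eigenbasis we have $\tr AQ=\sum\lambda_iQ_{ii}$, where
$0\leq Q_{ii}\leq1$ and $\sum Q_{ii}=n$. So the minimum is the sum of the $n$
smallest eigenvalues, and the maximum is the sum of the $n$ largest. Since
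$\tr A=1$, \eqref{E:minmax} becomes
\[
\lambda_1+\dots+\lambda_n=0=\lambda_1+\dots+\lambda_{d-n}.
\]
The numbers $n$ and $d-n$ are different; call them $k<l$. Subtraction gives
$\lambda_{k+1}+\dots+\lambda_l=0$, whence $\lambda_{k+1}\leq0$. Then
$\lambda_1,\dots,\lambda_k$ are nonpositive with sum zero. Therefore
$\lambda_1=0$ and $A\geq0$.
\end{proof}

\begin{lemma}\label{L:wig}
Let $\Phi$ be a real-linear map on $F_s(H)$ which preserves the inner product
and sends $P_1(H)$ into itself. Then $\Phi(A)=VAV^*$ for all $A\in F_s(H)$,
where $V$ is a linear or conjugate-linear isometry on $H$.
\end{lemma}

\begin{proof}
For each $z\in H$ we have $\Phi([z])=[y]$ for some $y$ with $\|y\|=\|z\|$. Fix
unit vectors $e,f$ with $\Phi([e])=[f]$; then $|\la y,f\ra|=|\la z,e\ra|$. Let
$x\in e^\perp$. Taking $z=x$ we get $\Phi([x])f=0$. Taking $z=e+x$ and
adjusting the phase of $y$, we get a unique vector $Vx\perp f$ such that
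\begin{equation}\label{E:aff}
\Phi([e+x])=[f+Vx],
\end{equation}
and $\|Vx\|=\|x\|$. Expanding $[e+x]$ and applying both sides of
\eqref{E:aff} to $f$, we find
\[
Vx=\Phi(e\ot x+x\ot e)f .
\]
So $V$ is real-linear on $e^\perp$. Adding \eqref{E:aff} for $x$ and for $-x$
now gives
\begin{equation}\label{E:perp}
\Phi([x])=[Vx]\qquad(x\in e^\perp).
\end{equation}

Suppose that $H$ is complex and $0\neq x\in e^\perp$. As $[ix]=[x]$,
\eqref{E:perp} shows that $V(ix)=\mu Vx$ with $|\mu|=1$. From
$\|V(x+ix)\|=\sqrt2\|x\|$ we get $|1+\mu|=\sqrt2$, that is, $\mu=\pm i$. Thus
$e^\perp$ is the union of the two real subspaces defined by $V(ix)=iVx$ and by
$V(ix)=-iVx$. A vector space is not the union of two proper subspaces, so $V$
is linear or conjugate-linear.

Over either field, extend $V$ to an isometry of the same kind on $H$ by
setting $Ve=f$. Every $z\in H$ is a scalar multiple of a vector in $e+e^\perp$
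or in $e^\perp$. Hence \eqref{E:aff} and \eqref{E:perp} give
$\Phi([z])=[Vz]=V[z]V^*$ for all $z$, and the operators $[z]$ span $F_s(H)$.
\end{proof}

We obtain part (i) of the Main Theorem in its stronger form.

\begin{theorem}\label{T:fin}
Let $n=1$ or $\dim H\neq2n$. If $\phi:P_n(H)\to P_n(H)$ satisfies
\eqref{E:tr}, then $\phi(P)=VPV^*$ for all $P$, with a linear or
conjugate-linear isometry $V$ on $H$.
\end{theorem}

\begin{proof}
The extension $\Phi$ of Lemma~\ref{L:ext} sends $P_1(H)$ into itself,
trivially if $n=1$ and by Lemma~\ref{L:pos} otherwise. Apply
Lemma~\ref{L:wig}.
\end{proof}

Part (ii) needs only the case $n=1$ of this result.

\begin{theorem}\label{T:inf}
Let $H$ be infinite dimensional. If a surjection
$\phi:P_\infty(H)\to P_\infty(H)$ preserves principal angles, then
$\phi(Q)=UQU^*$ for all $Q$, with a unitary or antiunitary operator $U$ on
$H$.
\end{theorem}

\begin{proof}
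The hypothesis for the pair $(Q,Q)$ says that $\phi(Q)$ is unitarily
equivalent to $Q$. Hence $\phi(I)=I$ and, $\phi$ being surjective,
$\psi(p)=I-\phi(I-p)$ maps $P_1(H)$ onto itself. We claim that
\begin{equation}\label{E:mixed}
\tr\phi(Q)\psi(p)=\tr Qp\qquad(Q\in P_\infty(H),\ p\in P_1(H)).
\end{equation}

Let $p=[x]$ and $t=\tr Qp=\|Qx\|^2$. The operator $Q(I-p)Q=Q-[Qx]$ has exactly
one eigenvalue in $(0,1)$, namely $1-t$, if $0<t<1$, and it has none
otherwise. The same description applies to the unitarily equivalent operator
$\phi(Q)(I-\psi(p))\phi(Q)$, with $\tr\phi(Q)\psi(p)$ in place of $t$. This
proves \eqref{E:mixed} whenever $0<t<1$.

In particular, the choice $Q=I-q$ gives $\tr\psi(q)\psi(p)=\tr qp$ for
distinct nonorthogonal $p,q$. Since $\|p-q\|_2^2=2-2\tr pq$, the map $\psi$
preserves distances smaller than $\sqrt2$, so both sides of \eqref{E:mixed}
are continuous in $p$. If $Q\neq I$, the unit vectors outside the proper
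closed subspaces $\rng Q$ and $\ker Q$ are dense in the unit sphere, and they
have $0<t<1$. So \eqref{E:mixed} holds for all $p$. For $Q=I$ it is trivial,
and the claim is proved.

By \eqref{E:mixed} with $Q=I-q$, Theorem~\ref{T:fin} applies to $\psi$. Thus
$\psi([x])=[Ux]$ for all unit vectors $x$, where $U$ is a linear or
conjugate-linear isometry, and $U$ is onto because $\psi$ is. Now
\eqref{E:mixed} reads
\[
\la\phi(Q)Ux,Ux\ra=\la Qx,x\ra\qquad(\|x\|=1).
\]
The self-adjoint operators $U^*\phi(Q)U$ and $Q$ therefore have the same
quadratic form, and $\phi(Q)=UQU^*$.
\end{proof}

The proof of the Main Theorem is complete. We close by showing that
\eqref{E:minmax} also handles the dimension which it excludes. This recovers
the remaining case of \cite{Mol2,Geh}, again without Chow's theorem.

\begin{proposition}
Let $\dim H=2n>2$. If $\phi:P_n(H)\to P_n(H)$ satisfies \eqref{E:tr}, then
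there is a unitary or antiunitary $V$ such that either $\phi(P)=VPV^*$ for all
$P$, or $\phi(P)=I-VPV^*$ for all $P$.
\end{proposition}

\begin{proof}
Let $A=\Phi(p)$. The derivation of \eqref{E:minmax} did not use $d\neq2n$. Let
$M$ be the eigenspace of $A$ belonging to $\lambda_{n+1}$. The formula
$\tr AQ=\sum\lambda_iQ_{ii}$ shows that every $Q$ attaining the maximum in
\eqref{E:minmax} is the identity on the eigenspaces of larger eigenvalues and
zero on those of smaller ones. So two such projections agree on $M^\perp$. The
maximum is attained at $\phi(P)$ whenever $P\geq p$.

If $p,q,q'$ are pairwise orthogonal, then $q-q'=P-P'$ for some
$P,P'\in P_n(H)$ with $P,P'\geq p$. Hence $\Phi(q-q')$ vanishes on $M^\perp$.
The differences $q-q'$ span the trace zero self-adjoint operators on $\ker p$,
so $\Phi$ embeds this space into the trace zero self-adjoint operators on $M$.
Therefore $\dim M\geq2n-1$, that is, $A=\alpha I+\beta r$ with $r\in P_1(H)$.
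By \eqref{E:minmax}, $\{n\alpha,n\alpha+\beta\}=\{0,1\}$, so $A=r$ or
$A=\frac1nI-r$.

The compact sets $P_1(H)$ and $\frac1nI-P_1(H)$ are disjoint because $n>1$, so
the connected set $\Phi(P_1(H))$ lies in one of them. In the first case apply
Lemma~\ref{L:wig} to $\Phi$. In the second apply it to
$B\mapsto\frac{\tr B}{n}I-\Phi(B)$, the linear extension of the transformation
$P\mapsto I-\phi(P)$, which also satisfies \eqref{E:tr}.
\end{proof}

\end{document}
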